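\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A Short Proof of the $\frac56$ Bound for 3-Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
DeVos, McDonald, Pivotto, Rollov\'a and \v{S}\'amal showed that in a 3-edge-connected graph some 3-flow is nonzero on at least $\frac56$ of the edges. We give a short proof of their theorem, including its stronger form with a prescribed $\mathbb{Z}_3$-boundary. We deduce it from an inequality about the lengths of ears.
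\end{abstract}

\section{Introduction}

All graphs here are finite, and loops and parallel edges are allowed. Given an oriented graph $G$, an abelian group $\Gamma$ and a function $\phi : E(G) \rightarrow \Gamma$, the \emph{boundary} of $\phi$ at a vertex $v$ is
\[ \partial\phi(v) = \sum_{e \in \delta^+(v)} \phi(e) - \sum_{e \in \delta^-(v)} \phi(e), \]
where the first sum is over the edges with tail $v$ and the second over those with head $v$. A \emph{flow} is a function whose boundary vanishes everywhere, and a \emph{$k$-flow} is an integer-valued flow with all absolute values less than $k$. We write $\supp(\phi)$ for the set of edges on which $\phi$ does not vanish, and call $\phi$ \emph{nowhere-zero} when this set is $E(G)$.

Tutte's 3-Flow Conjecture predicts a nowhere-zero 3-flow in every 4-edge-connected graph. In a 3-edge-connected graph some zeros may be unavoidable, and DeVos, McDonald, Pivotto, Rollov\'a and \v{S}\'amal~\cite{DMPRS} determined how many.

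\begin{theorem}[DeVos et al.]
\label{main1}
If $G$ is 3-edge-connected, then some 3-flow $\phi$ of $G$ has $|\supp(\phi)| \ge \frac56 |E(G)|$.
\end{theorem}

The constant is attained by $K_4$ and by an infinite family described in~\cite{DMPRS}. For 2-edge-connected graphs, Tarsi obtained the ratio $\frac45$ (see~\cite{DMPRS}), and Mattiolo~\cite{Mattiolo} obtained $\frac56$ for graphs with a nowhere-zero 4-flow.

Theorem~\ref{main1} was proved in a stronger form, in the spirit of the group connectivity of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}. Call a function on $V(G)$ \emph{zero-sum} if its values add up to zero.

\begin{theorem}[DeVos et al.]
\label{main2}
Let $G$ be an oriented 3-edge-connected graph. Every zero-sum function $\mu : V(G) \rightarrow \mathbb{Z}_3$ is the boundary of some $\phi : E(G) \rightarrow \mathbb{Z}_3$ with $|\supp(\phi)| \ge \frac56 |E(G)|$.
\end{theorem}

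Tutte~\cite{Tutte} proved that a graph with a nowhere-zero $\mathbb{Z}_k$-flow has a nowhere-zero $k$-flow. Applied to $\supp(\phi)$, this turns the case $\mu = 0$ of Theorem~\ref{main2} into Theorem~\ref{main1}. We use no other outside theorem.

The only earlier proof of these results that we know is the original one. It rests on a long series of forbidden configurations, a study of triangles and 4-edge-cuts, and separate arguments for several small graphs, ending with the Petersen and Heawood graphs. Our purpose is to prove Theorem~\ref{main2} without any of these.

Much of our framework comes from~\cite{DMPRS}: choosing values one ear at a time, strengthening the induction by a weight that depends on length modulo~3, working inside a minimal 3-edge-cut, and deleting there an edge or a vertex of degree~3. The link between ears and flows is older. Ears with at most two edges drive Seymour's proof of the 6-Flow Theorem~\cite{Seymour}, and Frank~\cite{Frank} showed that the analogue of our Lemma~\ref{earflow} over $\mathbb{Z}_2$ is exact for the worst boundary.

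We depart from~\cite{DMPRS} in two ways. First, our induction concerns only the lengths of ears, so no flow values or boundaries have to be tracked. With a different choice of weights, it never matters how the values on two merging ears interact. Second, we do not search for configurations in the cubic, unsubdivided parts of the graph. The number of edges in such a part is a multiple of~3, and rounding then absorbs the loss in a crude estimate (Lemma~\ref{plaintoll}).

\section{Ears}

For $X \subseteq V(G)$, let $E(X)$ be the set of edges with both ends in $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and put $d(X) = |\delta(X)|$. A subscript names the graph when necessary. We call $G$ \emph{$k$-edge-connected} if $d(X) \ge k$ for every nonempty proper subset $X$ of $V(G)$. This holds for all one-vertex graphs and is preserved by contraction. When $G[X]$ is connected we abbreviate $G/E(X)$ to $G/X$. A loop is a cycle, and so is a pair of parallel edges.

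\subsection{The Cost of an Ear Decomposition}

An \emph{ear decomposition} of a 2-edge-connected graph $G$ is an ordered partition $C_1, \ldots, C_n$ of $E(G)$ in which each \emph{ear} $C_i$ is the edge set of a cycle of $G/(C_1 \cup \dots \cup C_{i-1})$. This is a little more general than the usual notion, since $C_1 \cup \dots \cup C_i$ need not be connected. Repeatedly contracting cycles shows that an ear decomposition always exists.

From now on each edge $e$ has a \emph{length} $\ell(e)$, which may be any integer, and $\ell(F)$ denotes the total length of a set $F$ of edges. The \emph{cost} of an ear $C$ is $\lfloor \ell(C)/3 \rfloor$, and the \emph{cost} of $G$ is
\[ c(G) = \min \sum_{i=1}^n \left\lfloor \frac{\ell(C_i)}{3} \right\rfloor , \]
the minimum being taken over all ear decompositions. The next lemma is our only argument about flows.

\begin{lemma}
\label{earflow}
Let $G$ be an oriented 2-edge-connected graph with all lengths equal to $1$. Every zero-sum $\mu : V(G) \rightarrow \mathbb{Z}_3$ is the boundary of a function $E(G) \rightarrow \mathbb{Z}_3$ with at most $c(G)$ zeros.
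\end{lemma}

\begin{proof}
We use induction on $|E(G)|$, the edgeless case being trivial. Let $C$ be the first ear of a cheapest decomposition. Contract $C$, and prescribe at the new vertex the sum of $\mu$ over the vertices of $C$. Induction gives a function on $E(G) \setminus C$ with the prescribed boundary in $G/C$ and at most $c(G) - \lfloor |C|/3 \rfloor$ zeros. In $G$, the boundary still required is a zero-sum function on the vertices of $C$. It can be supplied by values on $C$ in exactly three ways, which differ by flows around $C$. Each edge of $C$ is zero in exactly one of the three, so one of them has at most $\lfloor |C|/3 \rfloor$ zeros.
\end{proof}

\begin{observation}
\label{basic}
Let $G$ be 2-edge-connected.
\begin{enumerate}[label=(\roman*)]
\item Adding $3$ to the length of an edge adds $1$ to $c(G)$.
\item If $H$ is a 2-edge-connected subgraph of $G$, then $c(G) \le c(H) + c(G/E(H))$.
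\item If $\ell(e) = 0$, then $c(G) \le c(G/e)$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) is clear, and for (ii) we concatenate two decompositions. For (iii), take a cheapest decomposition of $G/e$ and contract its ears one by one in $G$. If we reach an ear which is not a cycle, then adding $e$ makes it one, at no cost, and the remaining ears need no change. If this never happens, then $e$ is the only edge left. By 2-edge-connectivity it is now a loop, and it forms a last ear of cost~$0$.
\end{proof}

\subsection{Tolls and Bypasses}

We would like to treat a set of vertices as a single vertex, at the price of lengthening the first ear that passes through it.

\begin{definition}
Let $H$ be 2-edge-connected, let $B$ be a nonempty proper subset of $V(H)$, and let $t$ be an integer. We say that $B$ has \emph{toll} $t$ if the following holds for every two edges of $\delta(B)$, with (possibly equal) ends $x,y \in B$: adding a new edge $xy$ of length $2-t$ to $H[B]$ gives a 2-edge-connected graph of cost at most~$0$.
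\end{definition}

For example, a loopless vertex has toll $0$. A triangle of edges of length $1$, with one edge leaving at each vertex, has toll $1$. Note that a set with a toll induces a connected graph, and that the definition depends only on $H[B]$ and the ends in $B$ of the edges of $\delta(B)$.

Suppose that $B$ has toll $t$ and $\delta(B) = \{p,q\}$. To \emph{bypass} $B$ is to delete $B$ and join the other ends of $p$ and $q$ by a new edge of length $\ell(p) + t + \ell(q)$.

\begin{observation}
\label{bypasscuts}
Let $H'$ arise from a 2-edge-connected graph $H$ by a sequence of bypasses. Then $H'$ is 2-edge-connected. If every 2-edge-cut of $H$ has a side disjoint from $V(H')$, then $H'$ is 3-edge-connected.
\end{observation}

\begin{proof}
Every partition of $V(H')$ into two nonempty sides extends to a partition of $V(H)$ with the same number of crossing edges: undo the bypasses in reverse order, each time putting $B$ on the side containing the other end of $p$.
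\end{proof}

\begin{lemma}
\label{toll}
Let $H$ be 2-edge-connected and let $B$ have toll $t$.
\begin{enumerate}[label=(\roman*)]
\item If $t$ is a multiple of $3$, then $c(H) \le c(H/B) + t/3$.
\item If $d(B) = 2$ and $H'$ is obtained by bypassing $B$, then $c(H) \le c(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_1, \ldots, D_n$ be any ear decomposition of $H/B$, and let $D_h$ be its first ear meeting $\delta(B)$. We claim that
\begin{equation}
\label{splice}
c(H) \le \left\lfloor \frac{\ell(D_h) + t}{3} \right\rfloor + \sum_{j \ne h} \left\lfloor \frac{\ell(D_j)}{3} \right\rfloor .
\end{equation}
This gives (i) at once. It also gives (ii), because in that case $H/B$ is $H'$ with the new edge subdivided.

The ears before $D_h$ avoid the vertex representing $B$, so $D_h$ contains exactly two edges of $\delta(B)$. Let $x,y$ be their ends in $B$. Add an edge $xy$ of length $2-t$ to $H[B]$, and choose an ear decomposition $C_1, \ldots, C_m$ of this graph with cost at most $0$. Let $C_i = P \cup \{xy\}$ be the ear containing the new edge, where $P \subseteq E(B)$, and let $s$ be the total cost of the other ears. Then $\lfloor (\ell(P) + 2 - t)/3 \rfloor + s \le 0$, that is,
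\[ \ell(P) + 3s \le t. \]

Now consider the sequence
\[ C_1, \ldots, C_{i-1},\quad D_1, \ldots, D_{h-1},\quad P \cup D_h,\quad C_{i+1}, \ldots, C_m,\quad D_{h+1}, \ldots, D_n. \]
The first two groups lie in the disjoint graphs $H[B]$ and $H - B$, so they are successive ears of $H$. Once they are contracted, $P$ is a path from $x$ to $y$ (empty if these vertices now coincide), and $P \cup D_h$ is a cycle. Contracting this cycle identifies the same vertices of $B$ as contracting $C_i$, so $C_{i+1}, \ldots, C_m$ may follow. At that point all of $E(B)$ has been contracted, so $D_{h+1}, \ldots, D_n$ may follow too. Thus the sequence is an ear decomposition of $H$. Its ears other than the $D_j$ with $j \ne h$ have total cost
\[ s + \left\lfloor \frac{\ell(D_h) + \ell(P)}{3} \right\rfloor \le \left\lfloor \frac{\ell(D_h) + t}{3} \right\rfloor , \]
which proves (\ref{splice}).
\end{proof}

\section{Setup}

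Here we state the inequality to be proved by induction, derive Theorem~\ref{main2} from it, and begin the study of a smallest counterexample.

\subsection{Weights}

For an integer $n$, put $w(n) = 2n + 3\lfloor 2n/3 \rfloor$. Then
\[ w(0) = 0, \qquad w(1) = 2, \qquad w(2) = 7, \]
and for all integers $a,b$ we have
\begin{equation}
\label{weights}
w(a+3) = w(a) + 12, \qquad w(a+b) \le w(a) + w(b) + 3.
\end{equation}
The \emph{weight} of a graph $G$ is $w(G) = \sum_{e \in E(G)} w(\ell(e))$.

\begin{lemma}
\label{key}
Every 3-edge-connected graph $G$ with integer lengths satisfies
\[ 12\,c(G) \le w(G). \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main2}]
Give every edge length $1$. Then $w(G) = 2|E(G)|$, so Lemma~\ref{key} yields $c(G) \le \frac16 |E(G)|$. Now apply Lemma~\ref{earflow}.
\end{proof}

Let us explain the choice of $w$. Suppressing a vertex of degree $2$ merges two edges, which by (\ref{weights}) raises the weight by at most $3$. Deleting an edge of length $2$ saves $7$, enough for a merger at each end. Deleting a vertex of degree $3$ whose edges have length $1$ saves $6$, which is enough if one of its neighbours needs no merger. Neither move is affordable where all degrees are $3$ and all lengths are $1$, and it is there that we will use rounding.

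\subsection{A Minimal Counterexample}

For the rest of the proof, suppose that $G = (V,E)$ violates Lemma~\ref{key} and has as few edges as possible. By Observation~\ref{basic}(i) and (\ref{weights}) we may reduce all lengths modulo $3$, and by Observation~\ref{basic}(iii) no length is then $0$. So \emph{every edge of $G$ has length $1$ or $2$}. In particular $|V| \ge 2$, since otherwise $c(G) = 0$.

Fix a vertex $r$. A \emph{pole} is a set $B \subseteq V \setminus \{r\}$ with $d_G(B) = 3$. We need the standard fact that these sets do not cross.

\begin{observation}
\label{laminar}
If two poles intersect, then one contains the other.
\end{observation}

\begin{proof}
Otherwise there are poles $Y,Z$ for which $Y \cap Z$, $Y \cup Z$, $Y \setminus Z$ and $Z \setminus Y$ are nonempty. These four sets avoid $r$, so at least three edges leave each. Counting edges shows that both $d(Y \cap Z) + d(Y \cup Z)$ and $d(Y \setminus Z) + d(Z \setminus Y)$ are at most $d(Y) + d(Z) = 6$. Hence $d(Y \cap Z) = d(Y \setminus Z) = 3$. But the sum of these two numbers has the same parity as $d(Y) = 3$, a contradiction.
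\end{proof}

\section{Edge-Cuts of Size Three}

We first show that a cubic, unsubdivided pole is no more expensive to bypass than a single vertex. We then find an edge or a vertex whose deletion can be repaired by bypassing such poles.

\subsection{Plain Poles}

A pole $B$ is \emph{plain} if all its vertices have degree $3$ in $G$ and all edges of $E(B)$ have length $1$. In this case $2|E(B)| = 3|B| - 3$, so $|E(B)|$ is a multiple of $3$. Put $t(B) = \lfloor |E(B)|/2 \rfloor$. For some integer $j$, one of the following two rows applies.
\[
\begin{array}{|c|c|c|c|}
\hline
\mbox{Type of $B$} & |E(B)| & t(B) & w(G[B]) \\
\hline
\mbox{\emph{even}} & 6j & 3j & 12j \\
\mbox{\emph{odd}} & 6j+3 & 3j+1 & 12j+6 \\
\hline
\end{array}
\]

\begin{observation}
\label{bypassweight}
Let $B$ be a plain pole, and let $H$ be a 2-edge-connected graph with $H[B] = G[B]$ and $d_H(B) = 2$, in which $B$ has toll $t(B)$. Bypassing $B$ raises the weight of $H$ by at most $3$ if $B$ is even, and by at most $2$ if $B$ is odd.
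\end{observation}

\begin{proof}
Let $a,b$ be the lengths of the edges in $\delta_H(B)$. If $B$ is even, the new edge has weight $w(a+b) + 12j = w(a+b) + w(G[B])$. If $B$ is odd, it has weight
\[ w(a+b+1) + 12j \le w(a+b) + 5 + 12j = w(a+b) + w(G[B]) - 1. \]
The deleted edges have weight $w(a) + w(b) + w(G[B])$, so (\ref{weights}) finishes the proof.
\end{proof}

The following lemma is the rounding step.

\begin{lemma}
\label{plaintoll}
Every plain pole $B$ has toll $t(B)$ in $G$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. List the ends in $B$ of the three edges of $\delta_G(B)$ as $x,y,z$, in any order and with repetitions allowed. Let $N$ be $G[B]$ together with a new edge $xy$ of length $2 - t(B)$. We must show that $N$ is 2-edge-connected and $c(N) \le 0$. If $|B| = 1$, then $N$ is a loop of length $2$ and we are done.

Otherwise $\{z\}$ is a pole properly contained in $B$. By Observation~\ref{laminar}, the poles $A$ with $z \in A \subsetneq B$ form a chain; let $A$ be the largest. It is plain, so by induction it has toll $t(A)$. Neither $x$ nor $y$ lies in $A$, as otherwise $\delta_G(A)$ and $\delta_G(B)$ would share two edges, and their symmetric difference $\delta_G(B \setminus A)$ would have size at most $2$. Hence $N[A] = G[A]$, and $\delta_N(A)$ consists of two of the edges of $\delta_G(A)$.

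Every edge-cut of $N$ has a side $Y$ containing at most one term of the list $x,y,z$. For this side we have $d_N(Y) = d_G(Y) - 1$ if $z \in Y$, and $d_N(Y) = d_G(Y)$ otherwise. So $N$ is 2-edge-connected. Moreover, if $d_N(Y) = 2$ then $Y$ is a pole with $z \in Y \subsetneq B$, and hence $Y \subseteq A$. By Observation~\ref{bypasscuts}, bypassing $A$ in $N$ gives a 3-edge-connected graph $N'$, which has fewer edges than $G$. Lemma~\ref{toll}(ii), the minimality of $G$ and Observation~\ref{bypassweight} now give
\[ 12\,c(N) \le 12\,c(N') \le w(N') \le w(N) + 3. \]
If $B$ is even, then $w(N) = 12j + w(2-3j) = 7$. If $B$ is odd, then $w(N) = 12j + 6 + w(1-3j) = 8$. In both cases $12\,c(N) \le 11$, and since $c(N)$ is an integer, $c(N) \le 0$.
\end{proof}

\begin{corollary}
\label{odd}
Every plain pole with more than one vertex is odd.
\end{corollary}

\begin{proof}
If $B$ is a plain pole with $|E(B)| = 6j > 0$, then $B$ has toll $3j$. Lemma~\ref{toll}(i) and the minimality of $G$ give $12\,c(G) \le w(G/B) + 12j = w(G)$, a contradiction.
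\end{proof}

\subsection{Deleting an Edge or a Vertex}

If some pole is not plain, let $X$ be a minimal such pole. Otherwise let $X = V$. A \emph{piece} is a maximal member of the family of poles properly contained in $X$. The pieces are plain by the choice of $X$, and pairwise disjoint by Observation~\ref{laminar}.

\begin{lemma}
\label{delete}
Let $H$ be one of the following graphs:
\begin{itemize}
\item $G - e$, where $e \in E(X)$ and no piece contains both ends of $e$;
\item $G - u$, where $\{u\}$ is a piece and all three edges at $u$ belong to $E(X)$.
\end{itemize}
Let $B_1, \ldots, B_s$ be the pieces which lie in $V(H)$ and contain an end of a deleted edge, and suppose that $s_1$ of them are single vertices. Then $H$ is 2-edge-connected and
\[ 12\,c(H) \le w(H) + 2s + s_1. \]
\end{lemma}

\begin{proof}
Let $Y$ be a nonempty subset of $V(H) \setminus \{r\}$ with $d_H(Y) \le 2$. If $H = G - u$ and at least two edges at $u$ end in $Y$, put $Y' = Y \cup \{u\}$. In all other cases put $Y' = Y$. Then $\delta_G(Y')$ consists of $\delta_H(Y)$ and at most one deleted edge. As $G$ is 3-edge-connected, it follows that $d_H(Y) = 2$ and that $Y'$ is a pole containing exactly one end of some deleted edge. Both ends of that edge are in $X$, so $Y'$ meets $X$ without containing it. Thus $Y' \subsetneq X$, by Observation~\ref{laminar} or because $X = V$. So $Y'$ lies in a piece. This piece is not $\{u\}$, since it contains $Y$, and it is therefore one of the $B_i$. We have shown that $H$ is 2-edge-connected and that each of its 2-edge-cuts has a side within some $B_i$.

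No deleted edge has both ends in $B_i$. Hence $H[B_i] = G[B_i]$, and $\delta_H(B_i)$ is a proper subset of $\delta_G(B_i)$, necessarily of size $2$. Bypass $B_1, \ldots, B_s$ in turn, with the tolls given by Lemma~\ref{plaintoll}. No new edge has both ends in a piece still to be bypassed, as that piece would then be disconnected from $r$. So until its turn comes, each piece keeps its induced subgraph and has two edges leaving it, at the same vertices as in $H$.

By Observation~\ref{bypasscuts} the final graph $H'$ is 3-edge-connected, and it has fewer edges than $G$. Therefore
\[ 12\,c(H) \le 12\,c(H') \le w(H') \le w(H) + 3s_1 + 2(s - s_1), \]
where we have used Lemma~\ref{toll}(ii), the minimality of $G$, and finally Observation~\ref{bypassweight} together with Corollary~\ref{odd}.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Recall that $12\,c(G) > w(G)$. Whenever $G - e$ is 2-edge-connected we have $c(G) \le c(G-e)$, because $e$ can be added as a last ear of cost $0$.

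Suppose that some $e \in E(X)$ has length $2$. The pieces are plain, so none contains both ends of $e$. Lemma~\ref{delete} applies with $s \le 2$ and gives $12\,c(G) \le (w(G) - 7) + 6$, a contradiction. So every edge of $E(X)$ has length $1$.

Next we choose a vertex $v \in X$ which lies in no piece and has $\deg(v) > d(X)$. If $X = V$, take $v = r$. Otherwise $X$ is a pole which is not plain, so it must contain a vertex of degree at least $4$, and we take this for $v$.

Let $e = vu$ be an edge of $E(X)$ at $v$. If $\{u\}$ is not a piece, then Lemma~\ref{delete} applies to $G - e$ with $s \le 1$ and $s_1 = 0$, giving the contradiction $12\,c(G) \le (w(G) - 2) + 2$. Hence $\{u\}$ is a piece, and in particular $u \ne v$. Furthermore, no edge is parallel to $e$. Indeed, two such edges would form a cycle $C$ of cost $0$, and Observation~\ref{basic}(ii) would give $12\,c(G) \le 12\,c(G/C) \le w(G/C) < w(G)$.

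Thus the edges at $v$ which are not in $\delta(X)$ lead to distinct vertices of $X \setminus \{v\}$, each forming a piece. If each of these vertices were incident with an edge of $\delta(X)$, we would have $d(X) \ge \deg(v)$. So one of them, say $u$, has all three of its edges in $E(X)$. Apply Lemma~\ref{delete} to $H = G - u$. Here $s \le 2$, because the neighbour $v$ of $u$ is in no piece. The graph $G/E(H)$ consists of three parallel edges of length $1$, and so has cost $0$. By Observation~\ref{basic}(ii),
\[ 12\,c(G) \le 12\,c(H) \le (w(G) - 6) + 6 = w(G). \]
This contradicts the choice of $G$.
\end{proof}

\section{Future Work}

The following strengthening of Theorem~\ref{main1} was proposed in~\cite{DMPRS}.

\begin{conjecture}[DeVos et al.]
The conclusion of Theorem~\ref{main1} holds for all 2-edge-connected graphs.
\end{conjecture}

The cost of an ear decomposition cannot settle this by itself. If all lengths are $1$ and $G$ is obtained by subdividing each edge of a 2-edge-connected graph twice, then $c(G) = \frac13|E(G)|$. As observed in~\cite{DMPRS}, graphs of this kind also show that Theorem~\ref{main2} needs 3-edge-connectivity, so a proof of the conjecture will have to use the fact that the boundary is zero.

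\end{document}
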